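\documentclass[11pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Computer-Free Proof of the $0.6$ Bound\\ for Fractional Fully Online Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In fully online matching, the vertices of a general graph arrive over time and leave at their deadlines. Tang and Zhang (EC 2024) gave a $0.6$-competitive algorithm for the fractional version of the problem. Their algorithm uses a two-dimensional price function, which they obtain by numerically solving a linear program with about $10^4$ variables and millions of constraints.

We prove the same theorem with an explicit price function, generated by the tangent lines of one convex function of one variable. Approximate dual feasibility then holds essentially by construction, and it only remains to show that no vertex is matched more than one unit. This takes one derivative, a few polynomial inequalities of degree at most five, and the evaluation of one constant. Every step can be checked by hand.
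\end{abstract}

\section{Introduction}
\label{sec:intro}

The study of online matching began with Karp, Vazirani, and Vazirani~\cite{KVV90}, who considered bipartite graphs in which one side is known in advance and the other side arrives online. The optimal competitive ratio in this model is $1-1/e$. For fractional matchings it is attained by Water-filling~\cite{KP00}, whose primal dual analysis~\cite{BJN07} is short because the right price function has a closed form.

\paragraph{Fully Online Matching.}
Huang et al.~\cite{HKTWZZ20} introduced a model in which every vertex arrives online and stays until its deadline, and the graph need not be bipartite. A vertex may now be chosen by its neighbors for a while, and later have to choose among them. A good price function has to account for both roles.

\paragraph{Previous Results.}
For the fractional problem, Huang et al.~\cite{HPTTWZ19} showed that the competitive ratio of Water-filling is exactly $2-\sqrt2\approx 0.586$. Huang et al.~\cite{HTWZ20} reached $0.592$ with Eager Water-filling, which also matches vertices when they arrive. Tang and Zhang~\cite{TZ22} let the price of a vertex depend on how much it was matched on arrival. With this \emph{history-based pricing} they obtained the ratio $0.6$, and they showed that no algorithm beats $0.6132$. A recent article that consolidates these works~\cite{HTWZ26} states the guarantee of history-based pricing as $0.599$.

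The proof of the $0.6$ bound in~\cite{TZ22} reduces the analysis to two families of inequalities, with two and four parameters, on an unknown function $h$ of two variables. It then solves a factor revealing LP on a $101\times101$ grid with Gurobi, interpolates the solution, and bounds the interpolation error. We are not aware of an earlier proof that avoids this computation.

\subsection{Our Contributions}

We give a self-contained proof of the main algorithmic theorem of Tang and Zhang~\cite[Theorem~6]{TZ22}: there is a $0.6$-competitive algorithm for fractional fully online matching on general graphs (Theorem~\ref{thm:main} below). The proof uses no solver, grid, or interpolation.

The algorithmic framework is not new. Eager matching is due to~\cite{HTWZ20}. History-based pricing, the idea of writing the water level as a function $h$ of two prices, and the basic gain bound (Lemma~\ref{lem:gain}) are due to~\cite{TZ22}. Our contribution is the construction of $h$ and its analysis, which rest on two observations.

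\paragraph{Pricing by Tangent Lines.}
Rather than choose prices and then bound the gains, we prescribe the gains and derive the prices. A vertex must gain enough to cover its edges to later neighbors, which gives a curve $T$ common to all vertices. It must also cover its edges to earlier neighbors, which gives a line $\ell_\tau$ depending on its price $\tau$ on arrival. The lines are the tangents of a convex function $R$, and $T$ is determined by $R$ as well. We prescribe the gain $\max\{\ell_\tau,T\}$. The four-parameter family of inequalities then follows from the one-parameter \emph{capacity condition} $h(\tau,1)\le1$.

\paragraph{A Single Worst Case.}
The derivative of $h(\tau,1)$ has a simple form. We choose $R$ so that $h(\tau,1)$ increases up to $\tau=1/3$ and decreases afterwards. Thus only $h(1/3,1)$ has to be evaluated.

\subsection{Other Related Works}

Splitting each matched unit between the dual variables of its endpoints is standard~\cite{BJN07,DJK13}, as is reading the shares as price and utility~\cite{EFFS18}. We describe each step of the algorithm by a single threshold, in the manner of Wang and Wong~\cite{WW15}. For their general vertex arrival model, which has no deadlines, Tang~\cite{Tang26} recently proved that the ratio $0.526$ is optimal. We do not revisit that model or the hardness results of~\cite{TZ22}. See~\cite{HTW24} for a survey.

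\section{Preliminaries}
\label{sec:prelim}

\paragraph{Fully Online Matching.}
The input is a finite graph $G=(V,E)$, presented as a sequence of arrivals and deadlines. The arrival of a vertex reveals its edges to earlier vertices, and every neighbor of a vertex arrives before that vertex's deadline. A vertex is \emph{present} from its arrival through its deadline. The algorithm may irrevocably increase $x_{uv}$ while $u$ and $v$ are both present. (Each increase could equally be postponed to the earlier of their two deadlines.) The \emph{water level} $x_v=\sum_{u}x_{uv}$ must never exceed $1$. An algorithm is $\Gamma$-competitive if $\sum_{(u,v)\in E}x_{uv}$ is always at least $\Gamma$ times the size of a maximum fractional matching.

\paragraph{Primal Dual Analysis.}
We maintain a \emph{gain} $\alpha_v$ for each vertex and use weak duality in the following form.

\begin{lemma}
\label{lem:pd}
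Suppose that the algorithm always ends with a fractional matching $x$ and gains $\alpha\ge0$ such that $\sum_v\alpha_v=\sum_{(u,v)\in E}x_{uv}$ and $\alpha_u+\alpha_v\ge\Gamma$ for every edge $(u,v)$. Then it is $\Gamma$-competitive.
\end{lemma}
\begin{proof}
Any fractional matching $x^*$ satisfies $\Gamma\sum_{(u,v)\in E}x^*_{uv}\le\sum_{(u,v)\in E}x^*_{uv}(\alpha_u+\alpha_v)\le\sum_v\alpha_v$.
\end{proof}

From now on, $\Gamma=3/5$.

\section{Explicit Algorithm for Fully Online Matching}
\label{sec:alg}

\paragraph{The Price Function.}
For $\tau\in[0,\frac13]$, write $w=1-3\tau\in[0,1]$ and let
\[
R(\tau)=\frac{(1-w)^3\,(20-13w+20w^2)}{498}.
\]
Extend $R$ to a continuously differentiable function on $[0,1]$ by setting $R''(\tau)=\frac1{1-\tau}$ on $(\frac13,\frac35)$ and $R''(\tau)=0$ on $(\frac35,1]$. On $[0,\frac13]$, differentiation gives
\begin{equation}
\label{eq:derivs}
R'(\tau)=\frac{73-238w+357w^2-292w^3+100w^4}{166},
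\qquad
\tau^2R''(\tau)=\frac{(1-w)^3\,(238-476w+400w^2)}{498}.
\end{equation}
Hence $R$ is convex, $R(0)=R'(0)=0$, $R(\frac13)=\frac{10}{249}$, and $R'(\frac13)=\frac{73}{166}$. For $\tau>0$ we have $R(\tau)>0$ and $0<R'(\tau)\le\frac{73}{166}+\ln\frac53<1$. Define
\[
\ell_\tau(y)=R(\tau)+R'(\tau)\,(y-\tau)
\qquad\text{and}\qquad
T(y)=\Gamma-\ell_{1-y}(1).
\]
Since $\frac{\partial}{\partial\tau}\ell_\tau(y)=R''(\tau)(y-\tau)$, we have $T'(y)=y\,R''(1-y)$. So $T$ is non-decreasing, $T(1)=\Gamma$, and
\begin{equation}
\label{eq:remaining}
\int_{1-\tau}^1\frac{T'(p)}{p}\,dp=R'(\tau).
\end{equation}

\begin{lemma}
\label{lem:T}
For all $y\in[0,1]$ we have $T(y)\ge\max\{0,\,y-\frac25\}$, with equality when $y\le\frac23$.
\end{lemma}
\begin{proof}
For $y=1-\tau\ge\frac23$, expanding with \eqref{eq:derivs} gives
\[
T(y)-\left(y-\tfrac25\right)=\tau-\ell_\tau(1)=\frac{w(1-w)(310-285w+61w^2+80w^3)}{498}\ge0,
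\]
with equality at $y=\frac23$. The rest follows because $T'=1$ on $(\frac25,\frac23)$ and $T'=0$ on $(0,\frac25)$.
\end{proof}

A vertex whose price was $\tau$ on arrival and is now $y\in[\tau,1]$ will have gain at least $H(\tau,y)$ and water level exactly $h(\tau,y)$, where
\begin{equation}
\label{eq:h}
H(\tau,y)=\max\{\ell_\tau(y),\,T(y)\},
\qquad
h(\tau,y)=\frac{H(\tau,y)}{y}+\int_\tau^y\frac{H(\tau,p)}{p^2}\,dp,
\end{equation}
and $h(0,0)=0$. There is no singularity at $\tau=0$, since $H(0,y)=T(y)$ vanishes for $y\le\frac25$. Both $H$ and $h$ are nonnegative, and they are Lipschitz and non-decreasing in $y$. Moreover,
\begin{equation}
\label{eq:basic}
\frac{\partial H}{\partial y}=y\cdot\frac{\partial h}{\partial y}\ \text{ a.e.},
\qquad
H(\tau,\tau)=\tau\cdot h(\tau,\tau),
\qquad
H(\tau,1)=\Gamma,
\end{equation}
where the last equation uses $\ell_\tau(1)=\Gamma-T(1-\tau)\le\Gamma$. The function $\tau\mapsto h(\tau,\tau)$ is continuous on $[0,1]$, because $R'(0)=0$. The only other fact we need about $h$ is proved in Section~\ref{sec:capacity}.

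\begin{lemma}[Capacity condition]
\label{lem:capacity}
For every $\tau\in[0,1]$, we have $h(\tau,1)\le1$.
\end{lemma}

To interpret $\ell_\tau$, imagine a vertex that has gain $T(p)$ at each price $p$ and becomes full at price $1$. By \eqref{eq:remaining}, at price $1-\tau$ it has capacity $R'(\tau)$ left. If it now departs and fills this capacity at price $y$, it ends with gain $T(1-\tau)+(1-y)R'(\tau)=\Gamma-\ell_\tau(y)$. So $\ell_\tau(y)$ is the shortfall that its neighbor has to cover.

\paragraph{Our Algorithm.}
Between its arrival and its deadline, a vertex $v$ has a fixed \emph{initial price} $\tau_v$, a \emph{current price} $\theta_v\in[\tau_v,1]$, and water level $x_v=h(\tau_v,\theta_v)$.

We say that $u$ \emph{buys up to $y$} when it does the following for every present neighbor $v$ with $\theta_v<y$. It increases $x_{uv}$ by $\Delta_v=h(\tau_v,y)-h(\tau_v,\theta_v)$. Of this amount, $H(\tau_v,y)-H(\tau_v,\theta_v)$ is added to $\alpha_v$ and the rest to $\alpha_u$. Then $\theta_v$ is raised to $y$. Let $M_u(y)=\sum_v\Delta_v$ be the total amount this would match. The function $M_u$ is continuous and non-decreasing, and $M_u(0)=0$.

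All matched portions and gains start at $0$, and the algorithm has two rules.
\begin{itemize}
\item When $u$ arrives, it buys up to the smallest $y\in[0,1]$ with $M_u(y)=h(1-y,1-y)$. Then we set $\tau_u=\theta_u=1-y$.
\item At the deadline of $u$, it buys up to the largest $y\in[0,1]$ with $M_u(y)\le1-x_u$.
\end{itemize}
The threshold in the first rule exists by continuity, since $M_u(0)\le h(1,1)$ and $M_u(1)\ge0=h(0,0)$. By Lemma~\ref{lem:capacity}, no water level ever exceeds $1$.

\paragraph{Analysis.}
Prices never decrease, and the algorithm has two further properties.
\begin{itemize}
\item[(P1)] When $u$ buys up to $y$, it gains at least $1-y$ per unit matched. Indeed, $\alpha_v$ increases by at most $y\Delta_v$ by \eqref{eq:basic}. In particular, gains never decrease.
\item[(P2)] Once $u$ has arrived, each earlier neighbor of $u$ has price at least $1-\tau_u$. Indeed, all these neighbors are present when $u$ arrives.
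\end{itemize}
Fix an edge $(u,v)$, and name its endpoints so that $u$ has the earlier deadline. Let $\theta_u$ be the price of $u$ just before that deadline, and let $y\ge\tau_v$ be the price of $v$ just after it. For $p\in[\tau_u,1]$, define
\[
\Phi(p)=H(\tau_u,p)+(1-y)\bigl(1-h(\tau_u,p)\bigr).
\]
By \eqref{eq:basic}, $\Phi'(p)=\bigl(p-(1-y)\bigr)\frac{\partial h}{\partial p}(\tau_u,p)$. So $\Phi$ is non-decreasing for $p\ge\max\{\tau_u,1-y\}$.

\begin{lemma}
\label{lem:gain}
Just after the deadline of $u$, we have $\alpha_u\ge\Phi(\theta_u)$ and $\alpha_v\ge H(\tau_v,y)$.
\end{lemma}
\begin{proof}
By (P1), every vertex $z$ gains at least $\tau_z\cdot h(\tau_z,\tau_z)=H(\tau_z,\tau_z)$ on arrival. From then until its deadline, $\alpha_z$ and $H(\tau_z,\theta_z)$ increase by the same amounts. This proves the bound for $v$, and shows that $\alpha_u\ge H(\tau_u,\theta_u)$ before the deadline of $u$, which suffices if $y=1$.

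If $y<1$, then at its deadline $u$ buys up to a threshold that is at most $y<1$. It therefore fills all of its remaining capacity $1-h(\tau_u,\theta_u)$, and gains at least $1-y$ per unit by (P1).
\end{proof}

The next two lemmas cover the edge, using $T$ in the first case and $\ell_{\tau_v}$ in the second.

\begin{lemma}
\label{lem:case1}
If $\tau_u\ge1-y$, then $\alpha_u+\alpha_v\ge\Gamma$.
\end{lemma}
\begin{proof}
We have $\alpha_u\ge\Phi(\theta_u)\ge\Phi(\tau_u)=1-y+\bigl(\tau_u-(1-y)\bigr)h(\tau_u,\tau_u)\ge1-y$. On the other hand, $\alpha_v\ge T(y)\ge y-\frac25$ by Lemma~\ref{lem:T}.
\end{proof}

\begin{lemma}
\label{lem:case2}
If $\tau_u<1-y$, then $\alpha_u+\alpha_v\ge\Gamma$.
\end{lemma}
\begin{proof}
Had $v$ arrived before $u$, (P2) would give $y\ge1-\tau_u$. So $u$ arrived first. Put $\theta=1-\tau_v$. Applying (P2) to $v$ gives $\theta_u\ge\theta\ge1-y>\tau_u$, and hence $\alpha_u\ge\Phi(\theta_u)\ge\Phi(\theta)$. By Lemma~\ref{lem:capacity} and \eqref{eq:h},
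\[
1-h(\tau_u,\theta)\ \ge\ h(\tau_u,1)-h(\tau_u,\theta)\ =\ \Gamma-\frac{H(\tau_u,\theta)}{\theta}+\int_\theta^1\frac{H(\tau_u,p)}{p^2}\,dp.
\]
Therefore
\[
\alpha_u\ \ge\ \left(1-\frac{1-y}{\theta}\right)H(\tau_u,\theta)+(1-y)\left(\Gamma+\int_\theta^1\frac{H(\tau_u,p)}{p^2}\,dp\right).
\]
All values of $H$ appear with nonnegative coefficients, so we may replace $H(\tau_u,\cdot)$ by its lower bound $T$. Integrating by parts and using \eqref{eq:remaining}, we get
\[
\alpha_u\ \ge\ T(\theta)+(1-y)\int_\theta^1\frac{T'(p)}{p}\,dp\ =\ \Gamma-\ell_{\tau_v}(1)+(1-y)R'(\tau_v)\ =\ \Gamma-\ell_{\tau_v}(y).
\]
Finally, $\alpha_v\ge H(\tau_v,y)\ge\ell_{\tau_v}(y)$.
\end{proof}

\begin{theorem}
\label{thm:main}
The algorithm above is $0.6$-competitive for fractional fully online matching on general graphs.
\end{theorem}
\begin{proof}
The output is a fractional matching by Lemma~\ref{lem:capacity}. Every matched unit is split into two nonnegative gains, so the gains sum to the size of the matching. Lemmas~\ref{lem:case1} and~\ref{lem:case2} give $\alpha_u+\alpha_v\ge\Gamma$ for every edge, and Lemma~\ref{lem:pd} applies.
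\end{proof}

\section{Proof of the Capacity Condition}
\label{sec:capacity}

In this section we prove Lemma~\ref{lem:capacity}. Let
\[
C(\tau)=h(\tau,1)=\Gamma+\int_\tau^1\frac{\max\{\ell_\tau(p),T(p)\}}{p^2}\,dp.
\]
This function is continuous on $(0,1]$. Also $C(0)\le C(\frac13)$, because $H(0,\cdot)=T$ and $T$ vanishes on $[0,\frac13]$. It suffices to show that $C$ is maximized over $(0,1]$ at $\frac13$, and that $C(\frac13)\le1$.

For $\tau>0$ the slope of $\ell_\tau$ lies in $(0,1)$, while $T$ consists of a constant piece, a piece of slope $1$, and a quintic. So $\ell_\tau$ and $T$ agree at only finitely many points, and we may differentiate under the integral. For $\tau\in(0,1)\setminus\{\frac13,\frac35\}$, this gives
\begin{equation}
\label{eq:Cprime}
C'(\tau)=R''(\tau)\int_{D_\tau}\frac{p-\tau}{p^2}\,dp-\frac{H(\tau,\tau)}{\tau^2},
\qquad
D_\tau=\{p\in[\tau,1]:\ell_\tau(p)>T(p)\}.
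\end{equation}
We will compare $D_\tau$ with an interval and use the function
\[
K(z)=\int_\tau^{(1+z)\tau}\frac{p-\tau}{p^2}\,dp=\ln(1+z)-\frac{z}{1+z}.
\]
Recall the classical Pad\'e bound $\ln(1+z)\ge\frac{3z(2+z)}{6+6z+z^2}$ for $z\ge0$. It holds because the difference vanishes at $0$ and has derivative $\frac{z^4}{(1+z)(6+6z+z^2)^2}$. For $q>0$, it yields
\begin{equation}
\label{eq:pade}
\frac1{K(1/q)}\ \le\ \frac{(q+1)(6q^2+6q+1)}{3q+2}\ \le\ 2q^2+\frac83\,q+\frac59.
\end{equation}

\begin{lemma}
\label{lem:up}
$C'(\tau)\ge0$ for $0<\tau<\frac13$.
\end{lemma}
\begin{proof}
Let $d=\frac5{27}$, and recall that $w=1-3\tau$. We first show that $D_\tau\supseteq[\tau,\tau+d]$. On this interval $\ell_\tau>0$ and $T(p)=\max\{0,p-\frac25\}$. Since $\ell_\tau$ has slope less than $1$, we only need $\ell_\tau(p)>p-\frac25$ at $p=\tau+d$. By \eqref{eq:derivs},
\begin{multline*}
22410\,\bigl(R(\tau)+d\,R'(\tau)-\tau-d+\tfrac25\bigr)\\
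=63(1-w)(1-14w)^2+6+62w+w^2\,(168-307w+5785w^2-900w^3).
\end{multline*}
This is positive, as the last bracket is at least $168-307w+4885w^2$, which has no real root.

The integral in \eqref{eq:Cprime} is thus at least $K(d/\tau)$. Applying \eqref{eq:pade} with $q=\tau/d=\frac95(1-w)$ gives
\[
1/K(d/\tau)\ \le\ Q(w),\qquad\text{where } Q(w)=11.84-17.76w+6.48w^2.
\]
Since $H(\tau,\tau)=R(\tau)$ in this range, it remains to show that $\tau^2R''(\tau)\ge Q(w)R(\tau)$. After cancelling the factor $(1-w)^3/498$, this follows from
\begin{align*}
&(238-476w+400w^2)-Q(w)\,(20-13w+20w^2)\\
&\qquad=1.2+33.12w-197.28w^2+439.44w^3-129.6w^4\\
&\qquad\ge33w-198w^2+297w^3\ =\ 33w(1-3w)^2\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem:down}
$C'(\tau)\le0$ for $\frac13<\tau<1$ with $\tau\ne\frac35$.
\end{lemma}
\begin{proof}
For $\tau>\frac35$ this is immediate from $R''(\tau)=0$. Let $\frac13<\tau<\frac35$. Then $R'(\tau)\ge\frac{73}{166}>\frac25$, and $\ell_\tau(1)=\Gamma-T(1-\tau)=\tau$ by Lemma~\ref{lem:T}. For $\frac53\tau\le p\le1$, it follows that
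\[
\ell_\tau(p)\le\tau-\tfrac25(1-p)\le p-\tfrac25\le T(p).
\]
So the integral in \eqref{eq:Cprime} is at most $K(\frac23)=\ln\frac53-\frac25<\frac18$. Next, $H(\tau,\tau)\ge R(\tau)\ge\tau^2/3$, because $R(\frac13)>\frac1{27}$ and $R'(\tau)>\frac25>\frac23\tau$ throughout the range. As $R''(\tau)\le\frac52$, we obtain $C'(\tau)\le\frac5{16}-\frac13<0$.
\end{proof}

\begin{lemma}
\label{lem:peak}
$C(\frac13)<1$.
\end{lemma}
\begin{proof}
The line $\ell_{1/3}(p)=\frac13-\frac{73}{166}(1-p)$ crosses $p-\frac25$ at $t=\frac{731}{1395}<\frac23$. By Lemma~\ref{lem:T}, $H(\frac13,\cdot)$ equals $\ell_{1/3}$ on $[\frac13,t]$ and $T$ on $[t,1]$. We integrate $\frac{\partial h}{\partial p}=\frac1p\frac{\partial H}{\partial p}$ over $[\frac13,t]$, $[t,\frac23]$ and $[\frac23,1]$, using \eqref{eq:remaining} for the last interval:
\[
C(\tfrac13)=3R(\tfrac13)+\frac{73}{166}\ln(3t)+\ln\frac2{3t}+R'(\tfrac13)
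=\ln2+\frac{93}{166}\left(1-\ln\frac{731}{465}\right).
\]
With $\xi=\frac{133}{598}>0.2224$, we have $\ln\frac{731}{465}=\ln\frac{1+\xi}{1-\xi}>2\bigl(\xi+\frac{\xi^3}3+\frac{\xi^5}5\bigr)>0.45235$. Since $\ln2<0.69315$, this gives $C(\frac13)<0.69315+0.30682<1$.
\end{proof}

By Lemmas~\ref{lem:up}--\ref{lem:peak}, $h(\tau,1)\le C(\frac13)<1$ for all $\tau\in[0,1]$. This proves Lemma~\ref{lem:capacity} and completes the proof of Theorem~\ref{thm:main}.

\end{document}
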